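\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\con}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\qu}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\axiom}{$\mathbf{\Sigma^1_1}$\textbf{D}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\numberwithin{equation}{section}

\title[A short proof of the Tukey classification]{A short proof of the Tukey
classification of the lattices of weakly compact sets in separable Banach spaces}
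\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'iguez proved, under analytic determinacy, that the
lattice $\cK(B_X)$ of weakly compact subsets of the unit ball of a separable
Banach space has the Tukey type of $\{0\}$, $\omega^\omega$, $\cK(\qu)$ or
$[\con]^{<\omega}$. We give a short self-contained proof. The same argument yields
their classifications of the orthogonals of analytic families and of the almost
inclusion structure $\AK(B_X)$. We code the failure of weak compactness by one
closed hereditary family of subsets of~$\omega$ and define the Tukey functions
directly from it. This avoids the representation by a metric space, Fremlin's
classification theorem and all the Ramsey theory used in the original proofs.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The aim of this note is to give an elementary proof of a classification of
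separable Banach spaces due to Avil\'es, Plebanek and Rodr\'iguez~\cite{APR}. For a
Banach space~$X$, order the weakly compact subsets of its closed unit ball by
inclusion and call the resulting lattice $\cK(B_X)$. It is to be compared, in the
sense of Tukey, with five posets: $\{0\}$, $\omega$, the product $\omega^\omega$,
the lattice $\cK(\qu)$ of compact sets of rationals, and the lattice
$[\con]^{<\omega}$ of finite subsets of the continuum. We write $\sim$ for Tukey
equivalence and mark with (\axiom) the statements that assume analytic determinacy.
The main theorem of~\cite{APR} reads as follows.

\begin{main}[\axiom]\label{thA}
For every separable Banach space $X$, the lattice $\cK(B_X)$ is Tukey equivalent to
one of $\{0\}$, $\omega^\omega$, $\cK(\qu)$, $[\con]^{<\omega}$.
\end{main}

It has two companions in~\cite{APR}, and we prove them as well. The first concerns
the \emph{orthogonal} $\cI^\perp$ of a family $\cI\sub\cP(\omega)$, which consists
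of the sets having finite intersection with each member of~$\cI$.

\begin{main}[\axiom]\label{thB}
For every analytic $\cI\sub\cP(\omega)$, the poset $(\cI^\perp,\sub)$ is Tukey
equivalent to one of $\{0\}$, $\omega$, $\omega^\omega$, $\cK(\qu)$,
$[\con]^{<\omega}$.
\end{main}

The second concerns $\AK(B_X)$, that is, the set $\cK(B_X)$ with the relations
$K\leq_\eps L$, $\eps>0$, defined by $K\sub L+\eps B_X$. We state it in the full
form of \cite[Theorem~5.1]{APR}.

\begin{main}[\axiom]\label{thC}
For every separable Banach space $X$,
\begin{enumerate}
\item[(i)] either $\AK(B_X)\sim\omega$ and $\cK(B_X)\sim\omega^\omega$,
\item[(ii)] or $\AK(B_X)\sim P$ and $\cK(B_X)\sim P$ for the same $P$ among
$\{0\}$, $\omega^\omega$, $\cK(\qu)$, $[\con]^{<\omega}$.
\end{enumerate}
\end{main}

The only earlier proofs that we know of are the original ones. They start from a
dichotomy for gaps, which goes back to Todorcevic~\cite{Tod} and Feng~\cite{Feng}
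and is proved by a game. One alternative gives $[\con]^{<\omega}$. In the other, a
representation theorem from~\cite{AT1} leads to the lattice of compact subsets of a
coanalytic metric space, and Theorems~\ref{thA} and~\ref{thB} follow from Fremlin's
classification of such lattices \cite[Theorem~15]{Fre}. For Theorem~\ref{thC} the
reductions must then be made to work with a fixed~$\eps$. This is done with
Rosenthal's $\ell^1$-theorem, Hurewicz's theorem, Milliken's theorem~\cite{Mil} and
the partition theorems of Avil\'es and Todorcevic for the eight types of subsets of
the dyadic tree (see~\cite{AT2}).

Of these ingredients we keep only the game. Our starting point is to code the
failure of weak compactness by a single \emph{closed} hereditary family
$\cA\sub\cP(\omega)$, in such a way that any one element of a set $a\in\cA$ gives a
lower bound for the non-compactness of~$a$. This has three effects. The game needs
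no auxiliary moves, and its strategies need no subsequent refinement. The
comparisons with $\cK(\qu)$ and $\omega^\omega$ can be written down directly
from~$\cA$ and a sequence of finite partitions of~$\omega$. Finally, the reductions
from $\cK(\qu)$ and $[\con]^{<\omega}$ use only members of $\cA$ with a common
element, so they come with a fixed~$\eps$ and Theorem~\ref{thC} needs no partition
theorem. From Banach space theory we use just the theorems of Hahn--Banach, Mazur
and Banach--Alaoglu.

Several of the devices below are borrowed. The game, and the use of a binary
sequence together with its complement, are adapted from
\cite[Theorem~4.2 and Lemma~4.6]{APR}, and the passage to a dense sequence from
\cite[Lemma~4.8]{APR}. Proposition~\ref{pro:analytic} is a variant of
\cite[Theorem~11]{Avi}; see also~\cite{GV}. The test for weak compactness by
separated convex hulls is James's~\cite{Jam}.
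Lemmas~\ref{lem:upper}--\ref{lem:bottom} are combinatorial counterparts of
Fremlin's theorem. Among them, Lemma~\ref{lem:middle} follows the usual scheme for
dichotomies of Hurewicz type \cite{KLW,CMS}; related trees for orthogonal families
appear in \cite{Tod,DK}. Lemma~\ref{lem:bottom} adapts the familiar argument for a
space which is not locally compact; compare \cite[Lemma~11]{Fre},
\cite[Proposition~1]{LV} and \cite[Lemma~3.16]{APR}. None of these results is
assumed in our proofs.

Section~\ref{section:adequate} constructs the closed families and
Section~\ref{section:orthogonal} classifies their orthogonals.
Theorems~\ref{thA}--\ref{thC} are deduced in Section~\ref{section:Banach}, and
Section~\ref{section:problem} comments on the use of determinacy.

\subsection*{Terminology}
Banach spaces are real. We give $\cP(\omega)$ the topology of the Cantor set. The
elements of $a\sub\omega$ are listed as $a(0)<a(1)<\cdots$, and $s\sqsubseteq a$
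means that $s=a\cap[0,n)$ for some $n<\omega$. As in~\cite{APR}, we identify $\qu$
with its homeomorphic copy $[\omega]^{<\omega}\sub\cP(\omega)$. Thus the members of
$\cK(\qu)$ are the closed subsets of $\cP(\omega)$ consisting of finite sets. The
axiom \axiom{} says that in every infinite two-player game on $\omega$ with
analytic, or equivalently coanalytic, payoff set, one player has a winning strategy.

A map $f:(U,\leq)\to(V,\leq)$ between sets with binary relations is \emph{Tukey}
if $\{u:f(u)\leq v\}$ has an upper bound in $U$ for each $v\in V$. We write
$U\preceq V$ if such a map exists. For a poset $P$, following
\cite[Remark~3.5]{APR},
\begin{itemize}
\item $\AK(B_X)\preceq P$ means that $(\cK(B_X),\leq_\eps)\preceq P$ for every
$\eps>0$;
\item $P\preceq\AK(B_X)$ means that $P\preceq(\cK(B_X),\leq_\eps)$ for some
$\eps>0$.
\end{itemize}
In all cases $\sim$ stands for reducibility in both directions.

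We also need a relative form of Tukey reduction (cf.~\cite{GM}). For
$\cJ,\cS\sub\cP(\omega)$ we write $P\preceq(\cJ,\cS)$ if there is $g:P\to\cJ$ such
that $\{p:g(p)\sub c\}$ has an upper bound in $P$ for each $c\in\cS$. This persists
when $\cS$ is made smaller, and for $\cS=\cJ$ it says that $P\preceq\cJ$.

\section{Adequate families}\label{section:adequate}

A nonempty family $\cA\sub\cP(\omega)$ is \emph{adequate} if a set belongs to it
exactly when all its finite subsets do. Such a family is closed in $\cP(\omega)$
and \emph{hereditary}, that is, stable under taking subsets. Whenever an adequate
family $\cA$ is given, we put
\[
	\cJ:=\cA^\perp,\qquad \cJ_m:=\{a\in\cA:\,m\in a\}^\perp\quad(m<\omega).
\]
These are ideals, possibly improper, containing the finite sets, and
$\cJ=\bigcap_m\cJ_m$. A set lies outside $\cJ$ if and only if it contains an
infinite member of~$\cA$.

\begin{pro}\label{pro:analytic}
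For every analytic $\cI\sub\cP(\omega)$ there is an adequate family $\cA$ with
$\cA^\perp=\cI^\perp$.
\end{pro}
\begin{proof}
We may assume that $\emptyset\in\cI$, so $\cI$ is the range of a continuous map
$f:\omega^\omega\to\cP(\omega)$. Let $\cA$ consist of the sets $a$ that have a
\emph{witness}, by which we mean an $\alpha\in\omega^\omega$ with
\[
	a\sub f(\alpha)\quad\text{and}\quad\alpha(i)\leq a(i)\ \text{ for all }i<|a|.
\]
A witness for $a$ is a witness for all its subsets. Conversely, let $a$ be infinite
and let $\alpha_k$ be a witness for $\{a(0),\dots,a(k)\}$, $k<\omega$. Since
$\alpha_k(i)\leq a(i)$ for $k\geq i$, the sequence $(\alpha_k)$ has a convergent
subsequence, whose limit is a witness for~$a$ by the continuity of~$f$. So $\cA$ is
adequate. Each member of $\cA$ is contained in a member of $\cI$, and each infinite
subset of $f(\alpha)$ has an infinite subset sparse enough to have $\alpha$ as a
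witness. Hence $\cA^\perp=\cI^\perp$.
\end{proof}

Now let $X$ be a separable Banach space and let $(x_n)$ be a norm dense sequence
in~$B_X$. For $b\sub\omega$, $L\in\cK(B_X)$ and $\eps>0$, put
\[
	\Phi(b):=\overline{\{x_n:\,n\in b\}}^{\,w},\qquad
	N(L,\eps):=\{n:\,x_n\in L+\eps B_X\}.
\]
Since $L+\eps B_X$ is weakly closed,
\begin{equation}\label{eqn:Phi}
	b\sub N(L,\eps)\quad\Longleftrightarrow\quad\Phi(b)\sub L+\eps B_X.
\end{equation}
Let $\cA_X$ be the family of all $a\sub\omega$ such that
$\|u-v\|\geq 3\cdot2^{-m}$ whenever $m\in a$, $l<\omega$ and
\[
	u\in{\rm co}\{x_n:\,n\in a,\ n<l\},\qquad
	v\in{\rm co}\{x_n:\,n\in a,\ n\geq l\}.
\]
A failure of this condition involves only finitely many elements of~$a$, so $\cA_X$
is adequate.

\begin{pro}\label{pro:Banach}
For $\cA=\cA_X$ the following hold.
\begin{enumerate}
\item[(i)] $\Phi(b)\in\cK(B_X)$ for every $b\in\cJ$.
\item[(ii)] $N(L,2^{-m})\in\cJ_m$ for every $L\in\cK(B_X)$ and $m<\omega$.
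\item[(iii)] For every $K\in\cK(B_X)$ there is $b_K\in\cJ$ with $K\sub\Phi(b_K)$.
\item[(iv)] $\cK(B_X)\sim\cJ$.
\end{enumerate}
\end{pro}
\begin{proof}
(i). Suppose that $\Phi(b)$ is not weakly compact. Then the $w^*$-closure of
$\{x_n:n\in b\}$ in $X^{**}$ contains a point $z\notin X$. Fix
$0<\theta<d(z,X)$. We choose $x_k^*\in B_{X^*}$ and $n_0<n_1<\cdots$ in~$b$, with
$3\cdot2^{-n_0}\leq\theta$, so that
\[
	z(x_k^*)>\theta,\qquad x_k^*(x_{n_i})=0\ \text{ for }i<k,\qquad
	x_k^*(x_{n_i})>\theta\ \text{ for }i\geq k.
\]
At stage $k$ the space $Y={\rm span}\{x_{n_i}:i<k\}$ is finite-dimensional, so the
norm of $z$ on the annihilator of $Y$ equals $d(z,Y)>\theta$. This gives~$x_k^*$.
The conditions $y(x_j^*)>\theta$, $j\leq k$, define a $w^*$-neighborhood of~$z$.
As $z\notin X$, it contains $x_n$ for infinitely many $n\in b$, and this
gives~$n_k$. The functionals $x_k^*$ show that $\{n_k:k<\omega\}\in\cA_X$, so
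$b\notin\cJ$.

(ii). Suppose that $m\in a\in\cA_X$ and that $a'=a\cap N(L,2^{-m})$ is infinite.
For $n\in a'$ pick $y_n\in L$ with $\|x_n-y_n\|\leq2^{-m}$. The sequence
$(y_n)_{n\in a'}$ has a weak cluster point, which by Mazur's theorem lies in the
norm closed convex hull of each of its tails. So there are two convex combinations
of the $y_n$ at distance less than $2^{-m}$, all indices in the first preceding
those in the second. The same combinations of the $x_n$ are at distance less than
$3\cdot2^{-m}$, a contradiction.

(iii). We may assume $K\neq\emptyset$. Take a sequence $(y_k)$ in $K$ all of whose
tails are norm dense in~$K$, choose $n_k$ with $\|x_{n_k}-y_k\|\leq2^{-k}$, and put
$b_K:=\{n_k:k<\omega\}$. Then $K\sub\Phi(b_K)$. For each $m$ the set
$b_K\setminus N(K,2^{-m})$ is finite, so $b_K\in\bigcap_m\cJ_m=\cJ$ by~(ii).

(iv). The map $\Phi:\cJ\to\cK(B_X)$ is Tukey, because $\Phi(b)\sub L$ implies
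$b\sub\{n:x_n\in L\}$ and this set is in $\cJ$ by~(ii). The map $K\mapsto b_K$ is
Tukey, because $b_K\sub b$ implies $K\sub\Phi(b)$.
\end{proof}

\section{Classification of $\cA^\perp$ under analytic determinacy}
\label{section:orthogonal}

In this section $\cA$ is an arbitrary adequate family. Our goal is the following
statement.

\begin{thm}[\axiom]\label{thm:adequate}
One of the following holds.
\begin{enumerate}
\item[(a)] There are $P\in\{\cK(\qu),[\con]^{<\omega}\}$ and $m<\omega$ such that
$\cJ\preceq P$ and $P\preceq(\cJ,\cJ_m)$.
\item[(b)] $\cJ\preceq\omega^\omega$ and, for each hereditary
$\cS\sub\cP(\omega)$, either $\omega^\omega\preceq(\cJ,\cS)$ or there is a
countable $\cS'\sub\cS$ such that every member of $\cJ$ is contained in a member
of~$\cS'$.
\end{enumerate}
\end{thm}

Call a sequence $(c_k)$ of subsets of $\omega$ \emph{separating} if for all
$a\in\cA$ and $b\in\cJ$ there is $k$ such that $a\setminus c_k$ is finite and
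$b\cap c_k=\emptyset$.

\begin{lem}[\axiom]\label{lem:game}
Either there is a separating sequence, or $[\con]^{<\omega}\preceq(\cJ,\cJ_m)$ for
some $m<\omega$.
\end{lem}
\begin{proof}
Player~I offers natural numbers one at a time, in strictly increasing order, and
Player~II accepts or rejects each offer as it is made. Player~I wins if the set of
accepted numbers is in $\cA$ and the set of rejected numbers is in~$\cJ$. These two
sets depend continuously on the run, $\cA$ is closed and $\cJ=\cA^\perp$ is
coanalytic. So the game is determined.

{\em Case~1. Player~II has a winning strategy.} For each position $p$ consistent
with it, with Player~I to move, let $c_p$ be the set of legal offers at $p$ which
the strategy rejects. Given $a\in\cA$ and $b\in\cJ$, let Player~I offer, for as
long as possible, either an element of $a$ that will be accepted or an element of
$b$ that will be rejected. If this went on forever, Player~I would win. So a
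position $p$ is reached where there is no such offer. Then
$b\cap c_p=\emptyset$, and every element of $a$ above the previous offers is
in~$c_p$. Thus the countably many sets $c_p$ form a separating sequence.

{\em Case~2. Player~I has a winning strategy.} Let $m$ be its first offer. Given
$\sigma=(\sigma_k)\in2^\omega$, let Player~II accept $m$ and then answer
$\sigma_0,\sigma_1,\dots$, where $0$ means acceptance and $1$ rejection. The offer
answered by $\sigma_k$ depends only on
$\sigma|_k=(\sigma_0,\dots,\sigma_{k-1})$. Call it $n(\sigma|_k)$, note that
$n(\sigma|_k)\geq k$, and put
\[
	a_\sigma:=\{m\}\cup\{n(\sigma|_k):\,\sigma_k=0\}\in\cA,\qquad
	b_\sigma:=\{n(\sigma|_k):\,\sigma_k=1\}\in\cJ.
\]
Write $\bar\sigma:=(1-\sigma_k)_k$. We claim that
$\Omega:=\{\tau\in2^\omega:b_\tau\cup b_{\bar\tau}\sub c\}$ is finite for every
$c\in\cJ_m$. Otherwise $\Omega$ has an accumulation point~$\sigma$, and for
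infinitely many $k$ some $\tau\in\Omega$ first differs from $\sigma$ at~$k$. If
$\sigma_k=0$, then $n(\sigma|_k)\in a_\sigma\cap b_\tau$. If $\sigma_k=1$, then
$n(\bar\sigma|_k)\in a_{\bar\sigma}\cap b_{\bar\tau}$. So
$c\cap(a_\sigma\cup a_{\bar\sigma})$ is infinite, contrary to $c\in\cJ_m$. By the
claim, the map $F\mapsto\bigcup_{\tau\in F}(b_\tau\cup b_{\bar\tau})$, defined on
the finite subsets of $2^\omega$, shows that
$[\con]^{<\omega}\preceq(\cJ,\cJ_m)$.
\end{proof}

Suppose that a separating sequence $(c_k)$ is given. Write $i\equiv_nj$ if $i$ and
$j$ belong to the same sets among $c_0,\dots,c_{n-1}$, and let $[b]_n$ be the union
of the $\equiv_n$-classes that meet~$b$. Each $\equiv_n$ has finitely many classes,
and $b\sub[b]_{n+1}\sub[b]_n$. Put
\[
	\cF:=\{a\in\cA:\ a\text{ is infinite and }a(i)\equiv_ia(j)
	\text{ whenever }i\leq j\}.
\]
The next three lemmas rest on two properties:
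\begin{itemize}
\item[(S1)] If $a\in\cA$ and $b\in\cJ$, then $a\cap[b]_n$ is finite for all
large~$n$.
\item[(S2)] Every subset of $\omega$ which is not in $\cJ$ contains a member
of~$\cF$.
\end{itemize}
For (S1), note that $b\cap c_k=\emptyset$ implies $[b]_n\cap c_k=\emptyset$ for
$n>k$. For (S2), take an infinite $a_0\in\cA$ inside the given set, choose infinite
sets $a_0\supseteq a_1\supseteq\cdots$ with $a_i$ inside one $\equiv_i$-class, and
pick a strictly increasing sequence whose $i$-th term is in~$a_i$.

\begin{lem}\label{lem:upper}
If there is a separating sequence, then $\cJ\preceq\cK(\qu)$.
\end{lem}
\begin{proof}
For $b\in\cJ$ the family
\[
	K_b:=\{a\in\cA:\ a(i)\in[b]_i\text{ for all }i<|a|\}
\]
is closed in $\cP(\omega)$, and by (S1) it has no infinite member. Hence
$K_b\in\cK(\qu)$. To see that $b\mapsto K_b$ is Tukey, fix $L\in\cK(\qu)$ and let
$c:=\bigcup\{b\in\cJ:K_b\sub L\}$. If $c\notin\cJ$, then $c$ contains some
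$a\in\cF$. Given $j$, take $b\in\cJ$ with $a(j)\in b$ and $K_b\sub L$. Since
$a(i)\equiv_ia(j)$ for $i\leq j$, we get $\{a(0),\dots,a(j)\}\in K_b\sub L$. As $L$
is closed, the infinite set $a$ belongs to~$L$, which is impossible. So $c\in\cJ$
is the required upper bound.
\end{proof}

\begin{lem}\label{lem:middle}
If there is a separating sequence, then either $\cJ\preceq\omega^\omega$ or
$\cK(\qu)\preceq(\cJ,\cJ_m)$ for some $m<\omega$.
\end{lem}
\begin{proof}
Call $\cH\sub\cF$ \emph{uniform} if for every $b\in\cJ$ there is $h(\cH,b)<\omega$
such that $a(i)\notin b$ for all $a\in\cH$ and $i\geq h(\cH,b)$. Subfamilies of
uniform families are uniform. Call a finite set $t\sub\omega$ \emph{rich} if
$\cF_t:=\{a\in\cF:t\sqsubseteq a\}$ is not a countable union of uniform families.

{\em Case~1. The empty set is not rich.} Write $\cF=\bigcup_{k<\omega}\cH_k$ with
each $\cH_k$ uniform, and define $f:\cJ\to\omega^\omega$ by
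$f(b)(k):=h(\cH_k,b)$. Given $\varphi\in\omega^\omega$, let
$c:=\bigcup\{b\in\cJ:f(b)\leq\varphi\}$. If $a\in\cH_k$, then
$a(\varphi(k))\notin c$. So $c$ contains no member of~$\cF$, and $c\in\cJ$ by~(S2).
Thus $f$ is Tukey.

{\em Case~2. The empty set is rich.}

{\em Claim.} For every rich $t$ there is $b\in\cJ$ such that there are rich sets
$u\sqsupseteq t$ of arbitrarily large size with $\max u\in b$.

Indeed, remove from $\cF_t$ all the families $\cF_u$ with $u$ not rich. The part
removed is a countable union of uniform families, so the remainder $\cH$ is not
uniform. Thus there is $b\in\cJ$ such that, for arbitrarily large $i\geq|t|$, some
$a\in\cH$ has $a(i)\in b$. The sets $u=\{a(0),\dots,a(i)\}$ prove the claim.

We now choose nonempty rich sets $t_s$, $s\in\qu=[\omega]^{<\omega}$, by recursion
on~$|s|$, and write $e(s):=\max t_s$. Let $t_\emptyset$ be any nonempty rich set
(the claim provides one) and fix $m\in t_\emptyset$. Given $t_s$, let $b_s\in\cJ$
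be as in the claim, and for each $n$ above all elements of $s$ choose a rich set
$t_{s\cup\{n\}}\sqsupseteq t_s$ with more than $n$ elements and with maximum
in~$b_s$. For such $s$ and $n$, and any $r\in\qu$,
\begin{equation}\label{eqn:tree}
	s\cup\{n\}\sqsubseteq r\quad\Longrightarrow\quad e(r)\in[b_s]_n.
\end{equation}
To see this, take $a\in\cF$ with $t_r\sqsubseteq a$. Then $e(s\cup\{n\})=a(i)$ and
$e(r)=a(j)$ with $n\leq i\leq j$, so $e(r)\equiv_ne(s\cup\{n\})\in b_s$.

For $L\in\cK(\qu)$ define
\[
	g(L):=\{e(r):\ r\sqsubseteq q\text{ for some }q\in L\}.
\]
We check that $g(L)\in\cJ$. Fix $a\in\cA$. For $s\in L$, use (S1) to choose $k$
above all elements of $s$ with $a\cap[b_s]_k$ finite, and consider the open
neighborhood $V_s:=\{q:q\cap[0,k)=s\}$ of~$s$. If $r\sqsubseteq q\in V_s$, then
either $r\sqsubseteq s$, or $s\cup\{n\}\sqsubseteq r$ for some $n\geq k$, in which
case $e(r)\in[b_s]_k$ by~\eqref{eqn:tree}. So the members of $L\cap V_s$ contribute
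only finitely many points to $a\cap g(L)$. Finitely many $V_s$ cover~$L$, hence
$a\cap g(L)$ is finite.

Finally, fix $c\in\cJ_m$. Every $L$ with $g(L)\sub c$ is contained in the closed
family
\[
	L_c:=\{q\sub\omega:\ e(r)\in c\text{ for all }r\sqsubseteq q\}.
\]
Suppose that some $q\in L_c$ is infinite. The sets $t_r$, $r\sqsubseteq q$, form an
increasing chain in~$\cA$, so their union $a$ belongs to~$\cA$. It contains $m$ and
the points $e(r)\in c$, $r\sqsubseteq q$, of which there are infinitely many
because the sizes of these $t_r$ are unbounded. This contradicts $c\in\cJ_m$. So
$L_c\in\cK(\qu)$, and $g$ shows that $\cK(\qu)\preceq(\cJ,\cJ_m)$.
\end{proof}

\begin{lem}\label{lem:bottom}
If there is a separating sequence and $\cS\sub\cP(\omega)$ is hereditary, then
either $\omega^\omega\preceq(\cJ,\cS)$ or there is a countable $\cS'\sub\cS$ such
that every member of $\cJ$ is contained in a member of~$\cS'$.
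\end{lem}
\begin{proof}
There are only countably many sets of the form $[b]_n$. So if the second
alternative fails, there is $b\in\cJ$ with $[b]_n\notin\cS$ for all~$n$. For
$\varphi\in\omega^\omega$ put
\[
	g(\varphi):=\bigcup_{n<\omega}\bigl([b]_n\cap[0,\varphi(n)]\bigr).
\]
Each $g(\varphi)\setminus[b]_n$ is finite, so $g(\varphi)\in\cJ$ by~(S1). Given
$c\in\cS$, we can pick $\psi(n)\in[b]_n\setminus c$ for every~$n$, since $\cS$ is
hereditary. Then $g(\varphi)\sub c$ implies $\varphi\leq\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequate}]
The map $b\mapsto\{b\}$ from $\cJ$ to $[\cP(\omega)]^{<\omega}$ is Tukey, so
$\cJ\preceq[\con]^{<\omega}$. If there is no separating sequence,
Lemma~\ref{lem:game} therefore gives (a) with $P=[\con]^{<\omega}$. If there is
one, apply Lemma~\ref{lem:middle}. Its first alternative gives~(b), by
Lemma~\ref{lem:bottom}. Its second gives (a) with $P=\cK(\qu)$, by
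Lemma~\ref{lem:upper}.
\end{proof}

\section{Classification of $\cI^\perp$, $\cK(B_X)$ and $\AK(B_X)$}
\label{section:Banach}

\begin{proof}[Proof of Theorem~\ref{thB}]
By Proposition~\ref{pro:analytic}, $\cI^\perp=\cJ$ for some adequate family, and we
apply Theorem~\ref{thm:adequate}. In case~(a) we have $\cJ\sim P$, since
$\cJ\sub\cJ_m$. In case~(b), taking $\cS=\cJ$, either $\cJ\sim\omega^\omega$ or
$\cJ$ has a countable cofinal subset. A directed set with a countable cofinal
subset has a largest element or a strictly increasing cofinal sequence, so it is
Tukey equivalent to $\{0\}$ or to~$\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
If $X$ is reflexive, then $B_X$ is the largest element of $\cK(B_X)$ and
$\cK(B_X)\sim\{0\}$. Otherwise no weakly compact set contains a ball. Given a
sequence $(K_n)$ in $\cK(B_X)$, we can then pick
$y_n\in2^{-n}B_X\setminus K_n$, and the compact set $\{0\}\cup\{y_n:n<\omega\}$ is
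contained in no~$K_n$. So $\cK(B_X)$ has no countable cofinal subset, that is,
$\cK(B_X)\not\preceq\omega$. Since $\cK(B_X)\sim\cA_X^\perp$ by
Proposition~\ref{pro:Banach}(iv), Theorem~\ref{thB} leaves only $\omega^\omega$,
$\cK(\qu)$ and $[\con]^{<\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
If $X$ is reflexive, both structures are equivalent to $\{0\}$, so assume that it
is not. Take $\cA=\cA_X$, and let $\cS_\eps$ be the family of all subsets of the
sets $N(L,\eps)$, $L\in\cK(B_X)$. By Proposition~\ref{pro:Banach} we have
$\cK(B_X)\sim\cJ$ and $\cS_{2^{-m}}\sub\cJ_m$. For any poset $P$ and $\eps>0$,
\begin{align}
	\cJ\preceq P\quad&\Longrightarrow\quad\AK(B_X)\preceq P,\label{eqn:up}\\
	P\preceq(\cJ,\cS_\eps)\quad&\Longrightarrow\quad P\preceq\AK(B_X).
	\label{eqn:down}
\end{align}
The first implication holds because an upper bound for $\sub$ is an upper bound for
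every~$\leq_\eps$. For the second, if $g$ shows that $P\preceq(\cJ,\cS_\eps)$, then
$\Phi\circ g:P\to(\cK(B_X),\leq_\eps)$ is Tukey by~\eqref{eqn:Phi}.

In case~(a) of Theorem~\ref{thm:adequate}, it follows at once that
$\cK(B_X)\sim P$ and $\AK(B_X)\sim P$.

In case~(b), the two preceding proofs give $\cK(B_X)\sim\omega^\omega$. If
$\omega^\omega\preceq(\cJ,\cS_\eps)$ for some~$\eps$, then
$\AK(B_X)\sim\omega^\omega$ by \eqref{eqn:up} and~\eqref{eqn:down}. Otherwise, for
each $\eps>0$ there is a sequence $(L_k)$ in $\cK(B_X)$ such that every member of
$\cJ$ is contained in some $N(L_k,\eps)$. By Proposition~\ref{pro:Banach}(iii)
and~\eqref{eqn:Phi}, every $K\in\cK(B_X)$ satisfies $K\leq_\eps L_{f(K)}$ for some
$f(K)<\omega$. Since $f(K)\leq k$ implies $K\leq_\eps L_0\cup\dots\cup L_k$, we
obtain $\AK(B_X)\preceq\omega$. For the reverse reduction, note that
$\Phi(\omega)=B_X$ is not weakly compact, so $\omega\notin\cJ_m$ for some~$m$ by
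Proposition~\ref{pro:Banach}(i). The map $n\mapsto[0,n]$ then shows that
$\omega\preceq(\cJ,\cJ_m)$, and \eqref{eqn:down} gives $\omega\preceq\AK(B_X)$.
\end{proof}

\section{An open problem}\label{section:problem}

Determinacy entered only through Lemma~\ref{lem:game}. It is shown in
\cite[Section~7]{APR} that Theorem~\ref{thB} can consistently fail without it.
Whether the same is true of Theorems~\ref{thA} and~\ref{thC} is asked in
\cite[Section~8]{APR}, and we do not settle this. Both would be theorems of ZFC if
the following question had a positive answer.

\begin{problem}
Is Lemma~\ref{lem:game} provable in ZFC for the families $\cA_X$?
\end{problem}

\end{document}
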